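\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\cP{\mathcal P}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cT{\mathcal T}
\newcommand\sB{\mathsf B}
\newcommand\sfb{\mathsf b}
\newcommand\ep{\varepsilon}
\newcommand\dv{\operatorname{div}_v}
\newcommand\diag{\operatorname{diag}}

\begin{document}

\title[Kinetic equations with partially BMO coefficients]{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations with partially BMO coefficients}
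\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted mixed-norm estimates and unique solvability for the kinetic Kolmogorov-Fokker-Planck (KFP) equation in divergence form when the leading coefficients are merely measurable in $(t,x_1,v_1)$, except that $a^{11}$ is allowed to be rough in any one of these three variables. This extends a theorem of Dong and Yastrzhembskiy, in which roughness is allowed only in $t$. We also show that regularity in the velocity alone is not enough: for every $p>2$ there are a uniformly elliptic coefficient $a(t,x)$ and a weak solution with $D_vu\notin L_{p,\mathrm{loc}}$. As a result, we determine all sets of coordinates in which the whole matrix may be merely measurable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Let $d\ge1$. Points of $\bR^{1+2d}$ are written as $z=(t,x,v)$, with $x=(x_1,x')$ and $v=(v_1,v')$. We put $\bR^{1+2d}_T=(-\infty,T)\times\bR^{2d}$ and
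\[
Y=\partial_t-v\cdot D_x,\qquad \cP_au=Yu-\dv(aD_vu).
\]
We study how rough the matrix $a=a(z)$ may be in the $L_p$ theory of the equation
\begin{equation}\label{eq}
\cP_au+\dv(\bar bu)+b\cdot D_vu+cu+\lambda u=\dv\vec f+g .
\end{equation}

\subsection{Notation and assumptions}
Define
\begin{gather*}
z_0\circ z=(t_0+t,\,x_0+x-tv_0,\,v_0+v),\qquad \sigma_rz=(r^2t,r^3x,rv),\\
|z|_*=\max\{|t|^{1/2},|x|^{1/3},|x+tv|^{1/3},|v|\}.
\end{gather*}
The left translations $z\mapsto z_0\circ z$ commute with $Y$ and $D_v$. Since $|z^{-1}|_*=|z|_*$ and $|z_0\circ z|_*\le|z_0|_*+|z|_*$, the function $|z_0^{-1}\circ z|_*$ is a metric. Its balls $\sB_r(z_0)$ have measure $N(d)r^{4d+2}$, and the word ``ball'' refers to them. We write $\sB_r=\sB_r(0)$, and $k\sB$ is the ball with the same center as $\sB$ and $k$ times its radius. We also use the cylinders
\[
Q_r(z_0)=z_0\circ\{-r^2<t<0,\ |x|<r^3,\ |v|<r\}.
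\]
The average of $F$ over $E$ is $(F)_E$, and $\cM F(z)=\sup_{\sB\ni z}(|F|)_{\sB}$. The Muckenhoupt classes $A_p$ on $\bR^{1+2d}$ are defined with these balls. The letter $N$ stands for constants that may vary.

\begin{assumption}\label{a1}
The coefficients are measurable, $|b|+|\bar b|+|c|\le L$, and for some $\delta\in(0,1)$,
\begin{equation}\label{ell}
a(z)\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a(z)\xi|\le\delta^{-1}|\xi|\qquad\text{for all }z,\xi .
\end{equation}
\end{assumption}

\begin{definition}\label{model}
A measurable matrix $\bar a$ satisfying \eqref{ell} is a \emph{model matrix} if, after an orthogonal change of coordinates $(x,v)\mapsto(Ox,Ov)$, it depends only on $(t,x_1,v_1)$ and
\[
\bar a^{11}=\alpha(k_0t+k_1x_1)\,\beta(v_1)
\]
for some $k_0,k_1\in\bR$ and some measurable $\alpha,\beta:\bR\to[\delta,\delta^{-1}]$.
\end{definition}

\begin{assumption}[$\gamma_0$]\label{a2}
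There is $R_0\in(0,1)$ such that for each $z_0$ and each $r\le R_0$ one can find a model matrix $\bar a$ with $(|a-\bar a|)_{Q_r(z_0)}\le\gamma_0$.
\end{assumption}

\begin{remark}\label{rem}
The model matrix and the rotation may depend on the cylinder. The hypothesis of Dong and Yastrzhembskiy \cite{DY2} is that the mean oscillation of $a$ in $(x,v)$ over $Q_r(z_0)$ is at most $\gamma_0$. It implies Assumption \ref{a2}: take for $\bar a=\bar a(t)$ the average of $a$ over the time slices of $Q_r(z_0)$. The following matrices satisfy Assumption \ref{a2} for every $\gamma_0>0$, and in general they are not covered by \cite{DY2}:
\begin{itemize}
\item any $a(t,x_1,v_1)$ whose entry $a^{11}$ depends on only one of $t,x_1,v_1$;
\item $a_+1_{x_1>0}+a_-1_{x_1<0}$ and $a_+1_{v_1>0}+a_-1_{v_1<0}$, where $a_\pm$ are uniformly continuous in the above metric.
\end{itemize}
\end{remark}

\subsection{Function spaces}
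Let $X$ be a Banach function space on $\bR^{1+2d}$ that has the Fatou property and contains the indicators of balls. Let $X'$ be its associate space, so that $\|F\|_X=\sup\{\int|FG|:\|G\|_{X'}\le1\}$ for all measurable $F$.

\begin{definition}
The space $X$ is \emph{$K$-admissible} if $\cM$ has norm at most $K$ on both $X$ and $X'$. Functions on $\bR^{1+2d}_T$ are measured in $X$ after extension by zero. We write $u\in\bS_X(\bR^{1+2d}_T)$ if $u,D_vu\in X$ and $Yu=\dv F+G$ in $\bR^{1+2d}_T$ for some $F,G\in X$. For $X=L_p$ we write $\bS_p$.
\end{definition}

For instance, $L_p(w)$ is admissible if $1<p<\infty$ and $w=w(t,x,v)\in A_p$. The spaces in \cite{DY2} are given by the following iterated norms, listed from the inside out:
\begin{equation}\label{mixed}
\begin{gathered}
L_p(dx),\ L_{r_1}(w_1dv_1),\dots,L_{r_d}(w_ddv_d),\ L_q(w_0dt),\\
\text{or}\quad L_p(|x|^\kappa dxdt),\ L_{r_1}(w_1dv_1),\dots,L_{r_d}(w_ddv_d).
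\end{gathered}
\end{equation}
Here $p,q,r_i\in(1,\infty)$, $w_0\in A_q(\bR)$, $w_i\in A_{r_i}(\bR)$, and $-1<\kappa<p-1$. The operator $\cM$ is bounded on these spaces by \cite[Corollaries 3.2 and 3.5]{DY1}, and their associate spaces are of the same type. Hence they are admissible.

Equations are understood in the sense of distributions. A \emph{weak solution} in a bounded open set is a solution for which $u$ and $D_vu$ are square integrable there.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $X$ be $K$-admissible, let $T\in(-\infty,\infty]$, and let Assumption \ref{a1} hold. There is $\gamma_0=\gamma_0(d,\delta,K)>0$ such that Assumption \ref{a2} $(\gamma_0)$ implies the following.

$(i)$ There is $\lambda_0=\lambda_0(d,\delta,K,L,R_0)$ such that for $\lambda\ge\lambda_0$ and $\vec f,g\in X$, Eq.~\eqref{eq} has a unique solution $u\in\bS_X(\bR^{1+2d}_T)$, and
\begin{equation}\label{est}
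\lambda^{1/2}\|u\|_X+\|D_vu\|_X\le N\|\vec f\|_X+N\lambda^{-1/2}\|g\|_X
\end{equation}
with $N=N(d,\delta,K)$.

$(ii)$ Let $-\infty<S<T<\infty$ and $\lambda=0$, and let $\vec f,g\in X$ vanish for $t<S$. Then Eq.~\eqref{eq} has a unique solution $u\in\bS_X(\bR^{1+2d}_T)$ vanishing for $t<S$, and
\[
\|u\|_X+\|D_vu\|_X\le N(d,\delta,K,L,R_0,T-S)\,(\|\vec f\|_X+\|g\|_X).
\]

$(iii)$ For the spaces \eqref{mixed}, the term $\|(-\Delta_x)^{1/6}u\|_X$ may be added to the left-hand side of both estimates. The constants then depend on the exponents and on the Muckenhoupt constants of the weights.
\end{theorem}

By Remark \ref{rem}, this contains the main theorem of \cite{DY2}. Since the diffusion acts only in $v$, one would like to go further and assume nothing at all in $(t,x)$. The next theorem shows that this is impossible.

\begin{theorem}\label{t2}
Let $d=1$ and $p>2$. There are a bounded measurable function $a=a(t,x)\ge1$, equal to $1$ outside a compact set, and a function $u\in C([0,\infty);L_2(\bR^2))$ with $D_vu\in L_2((0,\infty)\times\bR^2)$ such that
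\[
Yu=a(t,x)D_v^2u,\qquad u(0,x,v)=e^{-x^2-v^2},
\]
but $D_vu\notin L_{p,\mathrm{loc}}$ and $D_v^2u\notin L_{p/2,\mathrm{loc}}$ in $(0,\infty)\times\bR^2$.
\end{theorem}

This equation is in both divergence and nondivergence form. Thus the integrability of $D_v^2u$ can also fail, for any given exponent larger than $1$. The ellipticity ratio has to depend on $p$, because of the gain of integrability in \cite{GIMV}. We do not determine the optimal dependence.

\begin{corollary}\label{cor}
Let $1<p<\infty$, and let $\mathsf S$ be a set of coordinates chosen from $t,x_1,\dots,x_d,v_1,\dots,v_d$. The following are equivalent.

$(a)$ For each $\delta$ there are $N,\lambda>0$ such that \eqref{est} holds with $X=L_p(\bR^{1+2d})$ whenever $a$ satisfies \eqref{ell} and depends only on $\mathsf S$, $u\in C_0^\infty$, and $\cP_au+\lambda u=\dv\vec f+g$.

$(b)$ Either $p=2$ or $\mathsf S$ has at most one element.

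Moreover, if $p\ne2$ and $\mathsf S$ consists of two of $t,x_1,v_1$, then $(a)$ fails already for matrices of the form $\diag(a^{11},1,\dots,1)$.
\end{corollary}

Hence the lists of variables in Definition \ref{model} are maximal. The entry $\bar a^{11}$ cannot be an arbitrary function of two of $t,x_1,v_1$. Exchanging the indices $1$ and $j$, we also see that no $x_j$ or $v_j$ with $j\ge2$ can be added to the list $(t,x_1,v_1)$ for the other entries.

To prove Theorem \ref{t1}, we use the symmetries of a model matrix to bound all tangential derivatives of solutions. Two changes of variables then reduce the problem to a coefficient depending on $v_1$ alone, and a real-variable argument finishes the proof. The coefficient in Theorem \ref{t2} is $1$ plus a self-similar sum of small, tall bumps in the $(t,x)$-plane. Each bump creates a perturbation near a surface $x+tv=\mathrm{const}$, which transport makes steep in $v$. Smaller bumps placed along this surface repeat the process.

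\subsection{Motivations}
In the Landau equation, the diffusion matrix is obtained from the solution by a convolution in $v$. In several nonlinear Fokker-Planck models it is a function of $(t,x)$ alone. In both cases regularity in $v$ is easier to obtain than regularity in $x$, and Theorem \ref{t2} limits what a linear theory can draw from it. Jumps in $x_1$ also arise naturally: the mirror extension for specular reflection changes the signs of $a^{1j}$ and $a^{j1}$, $j\ge2$, across $\{x_1=0\}$.

\subsection{Related works}
\textit{Kinetic equations.} Interior gradient estimates for VMO coefficients are due to Manfredini and Polidoro \cite{MP}. Coefficients measurable in $t$ and VMO in $(x,v)$ were treated in \cite{DY2} and, in nondivergence form, in \cite{DY1,BB}. Kim, Lee, and Nowak \cite{KLN} proved pointwise gradient estimates for nonlinear equations under a Dini condition in $(x,v)$. To our knowledge, estimates for all $p$ were not known when $a$ has large jumps in $x$ or $v$. Dong and Wang \cite{DW} disproved a Schauder estimate involving only regularity in $v$. In their examples $a=I$, so the $L_p$ estimates hold.

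\textit{Elliptic and parabolic equations.} Assumption \ref{a2} is patterned on the partially VMO and BMO conditions in \cite{KK,DK1,DK2,D}. The special role of $a^{11}$, and the idea of rescaling the tangential variables, come from \cite{DK1,D}. For measurable coefficients, counterexamples were given by Meyers \cite{M} and Krylov \cite{K}. Dong and Li \cite{DL} recently showed that the estimates for parabolic equations in one space dimension fail for every $p\neq2$. Corollary \ref{cor} uses \cite{M} for the pair $(v_1,v_2)$ and \cite{DL} for the pair $(t,v_1)$. All of these examples are rough in the diffusion variable, unlike the one in Theorem \ref{t2}.

\textit{Methods.} We use the real-variable method of Caffarelli and Peral \cite{CP}, in a form close to \cite{S,AM}, and Rubio de Francia's extrapolation argument \cite{CMP}. Iterating a H\"older estimate on difference quotients is a standard device \cite{CC}, which was applied to kinetic equations in \cite{KLN}.

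\subsection{Organization of the paper}
Section \ref{s2} treats model matrices. Theorem \ref{t1}, Theorem \ref{t2}, and Corollary \ref{cor} are proved in Sections \ref{s3}, \ref{s4}, and \ref{s5}, respectively. Auxiliary results are collected in the appendix.

\section{Interior estimates for the model equation}\label{s2}

Let $2<q<\infty$ and $A\ge1$. We write $\bar a\in\cR(q,A)$ if $\bar a$ satisfies \eqref{ell} and
\[
(|D_vh|^q)_{\sB}^{1/q}\le A\,(|D_vh|^2)^{1/2}_{2\sB}
\]
for every ball $\sB$ and every weak solution of $\cP_{\bar a}h=0$ in $2\sB$.

\begin{theorem}\label{t3}
For each $q\in(2,\infty)$ there is $A=A(d,\delta,q)$ such that every model matrix belongs to $\cR(q,A)$.
\end{theorem}

We need a perturbation lemma and a lemma on symmetries.

\begin{lemma}\label{pert}
Let $2<p<q$. There are $\gamma,N>0$, depending only on $d,\delta,p,q,A$, with the following property. Suppose that $a$ satisfies \eqref{ell} and that for each ball $\sB\subset\sB_2$ there is $\bar a\in\cR(q,A)$ with $(|a-\bar a|)_{\sB}\le\gamma$. Then every weak solution of $\cP_au=\dv\vec f+g$ in $\sB_2$ satisfies
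\[
\|D_vu\|_{L_p(\sB_1)}\le N\|D_vu\|_{L_2(\sB_2)}+N\||\vec f|+|g|\|_{L_p(\sB_2)}.
\]
\end{lemma}

\begin{proof}
Fix a ball $\sB$ with $4\sB\subset\sB_2$ and rescale it to $\sB_1$. Relative to $D_vu$ and $\vec f$, this only decreases $g$. Let $\bar a$ correspond to $\sB_4$, and put
\[
I_0=\||\vec f|+|g|\|_{L_2(\sB_4)},\qquad I=I_0+\|D_vu\|_{L_2(\sB_4)}.
\]
Given an integer $k$, there are $2\le\rho<\rho'\le3$ with $\rho'-\rho=1/k$ such that $\|D_vu\|_{L_2(E)}\le k^{-1/2}I$ for $E=\sB_{\rho'}\setminus\sB_\rho$. Use Lemma \ref{basic} to solve
\[
\cP_{\bar a}w=\dv\big(1_{\sB_{\rho'}}(\vec f+(a-\bar a)D_vu)\big)+1_{\sB_{\rho'}}g
\]
in $(-16,16)\times\bR^{2d}$ with zero initial data. Then $\|D_vw\|_{L_2}\le NI$, and $h=u-w$ solves $\cP_{\bar a}h=0$ in $\sB_{\rho'}$. The definition of $\cR(q,A)$ and a covering give
\[
\|D_vh\|_{L_q(\sB_1)}\le NI,\qquad \|D_vh\|_{L_q(\sB_\rho)}\le N_kI,
\]
where $N$ is independent of $k$. Let $\hat a=a$ in $\sB_\rho$ and $\hat a=\bar a$ elsewhere. Then
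\[
\cP_{\hat a}w=\dv\big(1_{\sB_{\rho'}}\vec f+(a-\bar a)(1_ED_vu+1_{\sB_\rho}D_vh)\big)+1_{\sB_{\rho'}}g .
\]
By the energy estimate and H\"older's inequality,
\[
\|D_vw\|_{L_2}\le NI_0+(Nk^{-1/2}+N_k\gamma^{1/2-1/q})I .
\]
Choose $k$ large and then $\gamma$ small. Lemma \ref{real} now applies with weight $1$, exponents $p/2<q/2$, and
\[
F=|D_vu|^2,\quad f=|\vec f|^2+g^2,\quad G_{\sB}=2|D_vw|^2,\quad H_{\sB}=2|D_vh|^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{sym}
Let $Z$ be either the derivative along a unit vector of $(t,x)$-space or one of the fields $D_{v_j}-tD_{x_j}$. Suppose that $a$ satisfies \eqref{ell} and is invariant under the flow $\tau_s$ of $Z$. If $h$ is a weak solution of $\cP_ah=0$ in $\sB_R$ and $0<\rho<R\le1$, then $Zh$ is a weak solution in $\sB_\rho$, and
\[
\|Zh\|_{L_\infty(\sB_\rho)}\le N(d,\delta,\rho,R)\|h\|_{L_2(\sB_R)}.
\]
\end{lemma}

\begin{proof}
The maps $\tau_s$ are left translations, so $h_{s,\nu}=|s|^{-\nu}(h\circ\tau_s-h)$ is a solution. Let $\nu_0\in(0,1)$ be the H\"older exponent in Lemma \ref{basic} $(iii)$, decreased so as to be irrational. Suppose that $h_{s,\nu}$ is bounded on a ball, uniformly for small $s$. This is true for $\nu=\nu_0$. Then $h_{s,\nu}$ is uniformly $\nu_0$-H\"older on a smaller ball, and thus
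\[
|h\circ\tau_{2s}-2h\circ\tau_s+h|\le N|s|^{\nu+\nu_0}.
\]
If $\nu+\nu_0\ne1$, dyadic summation along the orbits \cite[Lemma 5.6]{CC} bounds $h_{s,\nu'}$ with $\nu'=\min(\nu+\nu_0,1)$. We reach $\nu=1$ in finitely many steps. By \eqref{cacc}, $D_vh_{s,1}$ is then locally bounded in $L_2$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The class $\cR(q,A)$ is invariant under rotations, so we take $O=I$. We consider three increasing families of matrices, each invariant under left translations and dilations. For such a family it suffices to prove that, for every $q<\infty$, there are $\rho,N>0$ depending on $d,\delta,q$ with
\begin{equation}\label{goal}
\|D_vh\|_{L_q(\sB_\rho)}\le N\quad\text{if }\ \cP_{\bar a}h=0\text{ in }\sB_1\ \text{ and }\ \|h\|_{L_2(\sB_1)}\le1 .
\end{equation}
Indeed, we may subtract a constant from $h$, use Lemma \ref{poinc}, rescale, and cover.

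In all three cases, repeated use of Lemma \ref{sym} with $D_{x_j}$ and $D_{v_j}-tD_{x_j}$, $j\ge2$, gives
\begin{equation}\label{tang}
|h|+|D_{x'}h|+|D_{v'}h|+|D^2_{v'}h|\le N\quad\text{in }\sB_{1/2}.
\end{equation}
Also $\|D_vh\|_{L_2(\sB_{1/2})}\le N$ by \eqref{cacc}.

\textit{Case 1: $\bar a=\diag(\beta(v_1),1,\dots,1)$.} Lemma \ref{sym} also bounds $\partial_th$ and $D_{x_1}h$. By the equation, $D_{v_1}(\beta D_{v_1}h)$ is bounded. Since $h$ is bounded and $\delta\le\beta\le\delta^{-1}$, it follows that $D_{v_1}h$ is bounded near the origin.

\textit{Case 2: $\bar a=\diag(\alpha\beta,1,\dots,1)$.} Choose orthonormal coordinates $(y,s)$ in the $(t,x_1)$-plane such that $\alpha=\alpha(y)$. Write
\[
\partial_t-v_1D_{x_1}=m_1(v_1)D_y+m_2(v_1)D_s,\qquad |m_i|\le1+|v_1|.
\]
Then
\[
m_1D_yh-\alpha D_{v_1}(\beta D_{v_1}h)=g_0:=-m_2D_sh+v'\cdot D_{x'}h+\Delta_{v'}h,
\]
and $g_0$ is bounded by \eqref{tang} and Lemma \ref{sym} with $Z=D_s$. Replace $y$ by $\int_0^y\alpha$, and mark the transformed functions with a tilde. This change of variables is bi-Lipschitz, so it may be made in the weak formulation. It turns $D_y$ into $\alpha D_y$ and does not affect the other derivatives. Hence, near the origin,
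\[
\cP_{\diag(\beta,1,\dots,1)}\tilde h=(1/\tilde\alpha-1)\tilde g_0 .
\]
Case 1 with exponent $2q$ and Lemma \ref{pert}, applied on a small ball, give \eqref{goal}.

\textit{Case 3: general $\bar a$.} For $\mu\ge1$, let $\hat a$ have the same first column as $\bar a$, and let $\hat a^{ij}=\mu^2\delta_{ij}$ for $j\ge2$. Then
\[
\cP_{\hat a}h=\dv\big((\bar a-\hat a)D_vh\big).
\]
The field $(\bar a-\hat a)D_vh$ involves only $D_{v'}h$, so it is bounded by \eqref{tang}. Therefore $\tilde h(z)=h(t,x_1,\mu x',v_1,\mu v')$ solves $\cP_{\tilde a}\tilde h=\dv\vec f$ near the origin, where $|\vec f|\le N(d,\delta,\mu)$ and
\[
\tilde a^{11}=\bar a^{11},\qquad \tilde a^{i1}=\mu^{-1}\bar a^{i1}\ (i\ge2),\qquad \tilde a^{ij}=\delta_{ij}\ (j\ge2).
\]
The matrix $\tilde a$ differs from a matrix of Case 2 by at most $N/\mu$. For large $\mu=\mu(d,\delta,q)$, Lemma \ref{pert} applies with $\delta/2$ in place of $\delta$ and yields \eqref{goal}.
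\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We first work under the following condition:
\begin{equation}\label{H}
\begin{gathered}
\text{for each ball $\sB$ of radius at most $2$,}\\
\text{there is a model matrix $\bar a$ with $(|a-\bar a|)_{\sB}\le\gamma$.}
\end{gathered}
\end{equation}
The isometry $(t,x,v)\mapsto(-t,-x,v)$ transforms the formal adjoint $\cP_a^*$ into $\cP_{a^*}$, where $a^*(t,x,v)=a^{\mathsf T}(-t,-x,v)$. The matrix $a^*$ also satisfies \eqref{H}. Hence the results below hold for $\cP_a^*$ too.

\begin{lemma}\label{rh}
For $q\in(2,\infty)$ there is $\gamma=\gamma(d,\delta,q)>0$ such that \eqref{H} implies the following. If $u$ is a weak solution of $\cP_au+u=0$ in a ball $2\sB$, and $U=|u|+|D_vu|$, then
\[
(U^q)_{\sB}^{1/q}\le N(d,\delta,q)\,(U)_{2\sB}.
\]
\end{lemma}

\begin{proof}
A weak reverse H\"older inequality that holds on all sub-balls remains valid when the exponent on its right-hand side is lowered; see \cite[Remark 6.12]{G}, whose proof applies to our balls. So it suffices to obtain $(U^2)_{2\sB}^{1/2}$ on the right.

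Let $\sB=\sB_\rho$. If $\rho\le1$, rescale $\sB$ to $\sB_1$ and apply Theorem \ref{t3}, Lemma \ref{pert}, and Lemma \ref{basic} $(iii)$ to the solution $e^tu$ of $\cP_ah=0$. If $\rho>1$, cover $\sB$ by balls of radius $1/4$ whose doubles have bounded overlap. The first case and $k$ applications of \eqref{cacc} give
\[
\|U\|_{L_q(\sB_\rho)}\le N\|U\|_{L_2(\sB_{3\rho/2})}\le N_k\rho^{-k}\|U\|_{L_2(\sB_{2\rho})}.
\]
It remains to take $k=2d+1$.
\end{proof}

\begin{proposition}\label{wt}
Let $[w]_{A_2}\le K$. There is $\gamma=\gamma(d,\delta,K)>0$ such that, under \eqref{H}, the assertion of Theorem \ref{t1} $(i)$ holds for $X=L_2(w)$, $\lambda=1$, and $b=\bar b=0$, $c=0$.
\end{proposition}

\begin{proof}
By the standard properties of weights \cite[Chapter I]{ST}, there are $1<p_0<p_1<2$ and $\theta\in(0,1)$, depending on $d$ and $K$, such that $[w]_{A_{2/p_1}}\le N$ and $w(E)\le N(|E|/|\sB|)^\theta w(\sB)$ for $E\subset\sB$. Fix $q>\max(p_0',2/\theta)$ and take $\gamma$ from Lemma \ref{rh}.

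\textit{Step 1: existence.} We may assume that $T=\infty$. For a bounded, compactly supported $\Phi=(\vec f,g)$, let $u\in\bS_2$ be the solution, and put $\mathcal S\Phi=(D_vu,u)$. Suppose that $\|\mathcal S\Phi\|_{L_s}\le N\|\Phi\|_{L_s}$ for all such $\Phi$ and some $s\in(1,2]$. For a ball $\sB$, Lemma \ref{rh} gives
\[
(|\mathcal S(\Phi1_{(2\sB)^c})|^q)_{\sB}^{s/q}\le N(|\mathcal S\Phi|^s+|\Phi|^s)_{2\sB},
\]
while $(|\mathcal S(\Phi1_{2\sB})|^s)_{\sB}\le N(|\Phi|^s)_{2\sB}$. Thus $F=|\mathcal S\Phi|^s$ and $f=|\Phi|^s$ satisfy \eqref{split} on all balls, with $\ep=0$ and with $q/s$ in place of $q$.

Take first $s=2$. Apply Lemma \ref{real} with weight $1$ on $\sB_R$, and let $R\to\infty$. This bounds $\mathcal S$ on $L_{p_0'}$. The same holds for the adjoint equation, so by duality $\mathcal S$ is bounded on $L_{p_0}$. Now take $s=p_0$ and apply Lemma \ref{real} with weight $w$ and exponent $2/p_0$:
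\[
\int_{\sB_R}|\mathcal S\Phi|^2w\le Nw(\sB_R)|\sB_R|^{-2/p_0}\|\Phi\|^2_{L_{p_0}}+N\int|\Phi|^2w .
\]
The first term tends to zero, since $w(\sB_R)=O(|\sB_R|^{2/p_1})$. By density, for all $\Phi\in L_2(w)$ there is a solution satisfying \eqref{est}.

\textit{Step 2: uniqueness.} Let $u\in\bS_X(\bR^{1+2d}_T)$ solve $\cP_au+u=0$. Since $w\in A_{2/p_0}$, the functions $u$ and $D_vu$ are locally in $L_{p_0}$. Given $\psi\in C_0^\infty(\bR^{1+2d}_T)$, let $\varphi\in\bS_2(\bR^{1+2d})$ solve $\cP_a^*\varphi+\varphi=\psi$. By uniqueness in $\bS_2$, $\varphi$ vanishes at all times after the support of $\psi$. By Step 1 for the adjoint equation and the weight $w^{-1}$,
\[
\varphi,\ D_v\varphi\in L_{p_0'}\cap L_2(w^{-1}).
\]
Let $\zeta_R=\zeta(\sigma_{1/R}\,\cdot)$, where $\zeta\in C_0^\infty$ equals $1$ near the origin. Using the mollification \eqref{moll}, we may test the equation of $u$ with $\zeta_R\varphi$. For $R\ge1$ this gives
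\[
\Big|\int\zeta_Ru\psi\Big|\le\frac NR\int(|u|+|D_vu|)(|\varphi|+|D_v\varphi|).
\]
The last integral is finite. Hence $\int u\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
$(i)$ Suppose first that $b=\bar b=0$ and $c=0$. The ball $\sB_\rho(z_0)$ lies in $Q_{2\rho}(z_0\circ(\rho^2,0,0))$. Therefore, if $\lambda\ge16R_0^{-2}$, the matrix $a(\sigma_{\lambda^{-1/2}}\,\cdot)$ satisfies \eqref{H} with $\gamma=N(d)\gamma_0$. Dilations preserve $A_2$ constants. So for small $\gamma_0$, Proposition \ref{wt} proves the assertion in every $L_2(w)$ with $[w]_{A_2}\le4K^2$.

Let $RF=\sum_{k\ge0}(2K)^{-k}\cM^kF$ for $F\ge0$. Then $F\le RF$ and $\cM RF\le2KRF$, and $R$ has norm at most $2$ on $X$ and on $X'$. For nonzero nonnegative $F\in X$ and $G\in X'$, the weight $w_G=RG/RF$ consequently satisfies
\[
[w_G]_{A_2}\le4K^2,\qquad \int F^2w_G+\int G^2w_G^{-1}\le4\|F\|_X\|G\|_{X'} .
\]
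Taking $F=|u|+|D_vu|$ shows that a solution of the homogeneous equation in $\bS_X$ lies in some $\bS_{L_2(w_G)}$, and so it vanishes.

For existence, take $F=|\vec f|+\lambda^{-1/2}|g|$, and let $u$ be the solution in $L_2(w_G)$. It does not depend on $G$, because $w_{G_1+G_2}\ge\max(w_{G_1},w_{G_2})$ and solutions are unique. With $U=\lambda^{1/2}|u|+|D_vu|$, we get
\[
\int UG\le N\|F\|_{L_2(w_G)}\|G\|_{L_2(w_G^{-1})}\le N\|F\|_X\|G\|_{X'} .
\]
This is \eqref{est}.

In the general case, move the lower-order terms to the right-hand side. For $\lambda\ge1$, the resulting solution map has Lipschitz constant at most $NL\lambda^{-1/2}$ in the norm $\lambda^{1/2}\|u\|_X+\|D_vu\|_X$. For large $\lambda$ it is a contraction.

$(ii)$ Apply $(i)$ to $e^{-\lambda_0(t-S)}u$. The solution vanishes for $t<S$ by uniqueness in $\bR^{1+2d}_S$.

$(iii)$ For $a=I$ and the spaces \eqref{mixed}, the main theorem of \cite{DY2} gives \eqref{est} with the additional term $\|(-\Delta_x)^{1/6}u\|_X$, provided that $\lambda$ is large. Apply it to
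\[
\cP_Iu+\lambda u=\dv\big(\vec f+(a-I)D_vu-\bar bu\big)+g-b\cdot D_vu-cu
\]
and use \eqref{est}. The Cauchy problem is treated as in $(ii)$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

In this section $d=1$, $\|\cdot\|$ is the norm of $L_2(\bR^2_{x,v})$, and the constants $N$ are absolute unless stated otherwise. A \emph{free solution} is an $L_2$-valued continuous solution of $YU=D_v^2U$. Free solutions evolve by Kolmogorov's semigroup
\[
S(t)\phi(x,v)=(\Gamma_t*\phi)(x+tv,v).
\]
Here $\Gamma_t$ is the centered Gaussian density on $\bR^2$ with variances $2t^3/3$ and $2t$ and covariance $t^2$.

\begin{lemma}\label{smooth}
Let $U$ be a free solution on $[t_0-h,t_0+2h]$. If $i+l\ge1$ and $t\in[t_0,t_0+2h]$, then
\[
\|D_v^iD_x^lU(t)\|^2\le N(i,l)\,h^{-i-3l}\int_{t_0-h}^{t_0}\|D_vU\|^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $(k,\xi)$ be dual to $(x,v)$. Put $\xi(t)=\xi+(t-t_0)k$ and $\phi(t)=|\hat U(t,k,\xi(t))|^2$, so that $\phi'=-2\xi(t)^2\phi$. With $\Theta=\int_{t_0-h}^{t_0}\xi(s)^2ds\ge(h\xi^2+h^3k^2)/N$, we have
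\[
h^{i+3l}\xi(t)^{2i}k^{2l}\phi(t)\le N\Theta^{i+l}\phi(t_0)\le N(e^{2\Theta}-1)\phi(t_0)=2N\int_{t_0-h}^{t_0}\xi(s)^2\phi(s)\,ds,
\]
where $N=N(i,l)$. Now integrate in $(k,\xi)$.
\end{proof}

We will also use the fact that, for an interval $I$,
\begin{equation}\label{avg}
\sup_I|F-(F)_I|\le\int_I|F'| .
\end{equation}

\subsection{Construction of the coefficient}
Fix a nonnegative $\psi\in C_0^\infty((-1,0)\times(-1,1))$ with integral $1$. We will choose $m\ge1$, then $\ep\in(0,1)$, and finally $r$. Throughout, $r$ is sufficiently small in terms of $m$ and $\ep$. Put
\[
\ell=12mr^2,\qquad J=12m\ep/r,\qquad \theta=r^3/\ell=\ep/J,
\]
where $r$ is such that $J$ is an integer. For integers $j,k$ with $1\le j\le J$ and $|k\ell|\le4m/r$, let
\[
t_j=2+j/J,\qquad z_{jk}=(t_j,\ k\ell,\ -k\ell/t_j).
\]
For each $j$, up to a null set,
\begin{equation}\label{cover}
\{|x+t_jv|<1,\ |v|<m/r\}\subset\bigcup_k\{|x-k\ell|<\ell/2,\ |v+k\ell/t_j|<1\}.
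\end{equation}

Let $\Omega_0=\{0\}$. The \emph{children} of a point $\omega=(t_\omega,x_\omega,v_\omega)\in\Omega_n$ are the points $\omega\circ\sigma_{r^n}z_{jk}$, and $\Omega_{n+1}$ is the set of all these children. The \emph{coordinates of $\omega\in\Omega_n$} are given by $z=\omega\circ\sigma_{r^n}\hat z$. Note that $(\hat t,\hat x)$ depends only on $(t,x)$. We may therefore define
\[
\Pi_\omega=\{(t,x):|\hat t|<4,\ |\hat x|<5m/r\},\qquad \sfb_\omega(t,x)=\ep r^{-3}\psi(\hat t/r,\hat x),
\]
and
\[
a_n=1+\sum_{i=1}^n\sum_{\omega\in\Omega_i}\sfb_\omega,\qquad a=\lim_{n\to\infty}a_n .
\]
In the coordinates of $\omega$, the set $\Pi$ of its child $(j,k)$ is
\[
\{|t-t_j|<4r^2,\ |x-k\ell t/t_j|<5mr^2\}.
\]
These sets are disjoint and lie in $\Pi_\omega$. By induction, the sets $\Pi_\omega$, $\omega\in\Omega_n$, are pairwise disjoint.

The set $T_n=\{t_\omega:\omega\in\Omega_n\}$ has $J^n$ elements. The intervals $(s-r^{2n+1},s+4r^{2n})$, $s\in T_n$, are disjoint. For $n\ge1$, each of them lies in $(s'+2r^{2n-2},s'+4r^{2n-2})$ for a unique \emph{parent time} $s'\in T_{n-1}$. The bumps of generation $n$ are supported in the time layers $(s-r^{2n+1},s)$. It follows that all bumps have disjoint supports. Hence $1\le a\le1+N\ep r^{-3}$, and $a=1$ outside $\Pi_0$. It also follows that
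\[
a_n=1\quad\text{for } s<t<s+4r^{2n},\ s\in T_n .
\]

Let $u_n$ solve $Yu_n=a_nD_v^2u_n$ with $u_n(0)=e^{-x^2-v^2}$. For $\omega\in\Omega_{n+1}$ and $\mu\ge1$, put
\[
R_\omega(\mu)=\{(x,v):|x-x_\omega|<r^{3n}\ell/2,\ |v-v_\omega|<\mu r^n\}.
\]
Boxes with the same $t_\omega$ have disjoint $x$-intervals. This is clear for siblings, and otherwise it holds because each interval lies in the set $\Pi$ of the parent. We will follow the quantities
\[
\cD_n=\sum_{s\in T_n}\int_{s+r^{2n}}^{s+2r^{2n}}\|D_vu_n\|^2dt,\qquad
\cC_n(\mu)=\frac1J\sum_{\omega\in\Omega_{n+1}}\int_{R_\omega(\mu)}|r^{2n}D_v^2u_n(t_\omega)|^2\,dxdv .
\]

\subsection{One step of the construction}

\begin{proposition}\label{step}
There are an absolute constant $N_0$ and numbers $c_\mu>0$, depending only on $\mu$, such that for all $n\ge0$ and $\mu\in\{1,m\}$ we have $\cC_n(m)\le N_0\cD_n$ and
\begin{gather}
\sup_t\|u_{n+1}-u_n\|^2+\int_0^\infty\|D_v(u_{n+1}-u_n)\|^2dt\le N_0\ep^2\cD_n,\label{A}\\
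\cD_{n+1}\le N_0\ep^3\big(\cC_n(m)+(m^{-1}+\ep)\cD_n\big),\label{B}\\
\cC_{n+1}(1)\ge c_\mu\ep^3\cC_n(\mu)-N_0\ep^4\cD_n.\label{C}
\end{gather}
The smallness required of $r$ does not depend on $n$.
\end{proposition}

\begin{proof}
We dilate all variables so that generation $n$ has scale $1$ and generation $n+1$ has scale $r$. This multiplies all quantities in the statement by the same factor. Below, $s$ runs over $T_{n+1}$, and for a given $s$ the index $\omega$ runs over the points of $\Omega_{n+1}$ with $t_\omega=s$. In the layer $s-r^3<t<s$, we have $a_n=1$ and $a_{n+1}=1+\sfb$, where
\[
\sfb(s+\tau,x)=\ep r^{-3}\sum_\omega\psi\Big(\frac\tau{r^3},\frac{x-x_\omega+\tau v_\omega}{r^3}\Big).
\]
Outside these layers $a_{n+1}=a_n$, and we put $\sfb=0$. Within the layer, $\Pi_\omega$ is given by $|x-x_\omega+\tau v_\omega|<5mr^2$.

\textit{Step 1: energy bounds.} Let $\Delta_s=\int_{s'+1}^{s'+2}\|D_vu_n\|^2dt$, where $s'$ is the parent time of $s$. Then $\sum_s\Delta_s=J\cD_n$, and by Lemma \ref{smooth},
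\begin{equation}\label{un}
\|D_v^iD_x^lu_n(t)\|^2\le N\Delta_s,\qquad 1\le i+l\le4,\quad s-r^3\le t\le s+3r^2 .
\end{equation}
In particular, $\cC_n(m)\le N\cD_n$.

At a fixed time, each bump has integral at most $N\ep$ in $x$, and the bumps lie in disjoint intervals of length $5\ell/6$. Hence \eqref{avg} gives, for any $\phi(x,v)$,
\begin{equation}\label{dens}
r^3\int\sfb(t,x)\phi^2\,dxdv\le N\ep\theta\,(\|\phi\|^2+\ell^2\|D_x\phi\|^2).
\end{equation}
The function $W=u_{n+1}-u_n$ solves $YW-a_{n+1}D_v^2W=D_v(\sfb D_vu_n)$. Since $a_{n+1}\ge1+\sfb$, the energy identity, \eqref{un}, and \eqref{dens} yield
\[
\sup_t\|W\|^2+\int\|D_vW\|^2dt\le N\int\sfb|D_vu_n|^2dz\le N\ep\theta J\cD_n=N\ep^2\cD_n .
\]
This is \eqref{A}.

The intervals $(s-r^3-1/(2J),\,s-r^3)$ are disjoint, and $W$ is a free solution on each of them. Let $d_s$ be the integral of $\|D_vW\|^2$ over this interval, and let $W_s$ be the continuation of $W$ past it as a free solution. We have $\sum_sd_s\le N\ep^2\cD_n$ and $\ell^2J^3\le1$. By Lemma \ref{smooth}, for $s-r^3\le t\le s+3r^2$,
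\begin{equation}\label{Ws}
\|D_vW_s\|^2+\ell^2\|D_xD_vW_s\|^2+J^{-1}\|D_v^2W_s\|^2\le NJd_s .
\end{equation}
Put $V_s=u_n+W_s$. Since $Jr^2\to0$ as $r\to0$, \eqref{un} and \eqref{Ws} imply
\begin{equation}\label{V}
\sum_s\sup_{s\le t\le s+3r^2}\big(r^2\|D_vV_s\|^2+r^4\|D_v^2V_s\|^2\big)\le\ep^4\cD_n .
\end{equation}

\textit{Step 2: passage through a layer.} In the layer ending at $s$, let
\[
G=D_v^2u_n,\qquad \Lambda(t,x,v)=\int_{s-r^3}^t\sfb(\tau,x+(t-\tau)v)\,d\tau .
\]
Then $Y\Lambda=\sfb$ and $YG=D_v^4u_n+2D_xD_vu_n$. Moreover, $|\Lambda|+|D_v\Lambda|\le N\ep$, because $\sfb\le N\ep r^{-3}$ and $|D_x\sfb|\le N\ep r^{-6}$. The function $e=u_{n+1}-V_s-\Lambda G$ vanishes at $t=s-r^3$ and solves
\[
Ye-(1+\sfb)D_v^2e=D_v\big[\sfb D_vW_s+(1+\sfb)D_v(\Lambda G)\big]-\Lambda YG .
\]
We use the energy identity, with all integrals taken over the layer, and then \eqref{un}--\eqref{Ws}:
\begin{align*}
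\|e(s)\|^2&\le N\int\big(\sfb|D_vW_s|^2+(1+\sfb)|D_v(\Lambda G)|^2+|\Lambda YG|^2\big)dz\\
&\le N\ep\theta Jd_s+N\ep^2(r^3+\ep\theta)\Delta_s .
\end{align*}
Let $\Lambda_s,G_s,e_s$ be the values of $\Lambda,G,e$ at time $s$. Summing in $s$ and using $\theta J=\ep$, we obtain
\begin{equation}\label{dec}
u_{n+1}(s+\tau)=V_s(s+\tau)+S(\tau)(\Lambda_sG_s+e_s),\qquad \sum_s\|e_s\|^2\le N\ep^4\cD_n,
\end{equation}
for $0\le\tau\le3r^2$. Explicitly,
\begin{equation}\label{Lam}
\Lambda_s(x,v)=\ep\sum_\omega h_{v-v_\omega}\Big(\frac{x-x_\omega}{r^3}\Big),\qquad h_\nu(y)=\int\psi(\tau,y-\tau\nu)\,d\tau .
\end{equation}
The function $h_\nu\ge0$ has integral $1$ and is supported in $|y|\le1+|\nu|$. It is uniformly bounded and uniformly Lipschitz in $\nu$.

\textit{Step 3: proof of \eqref{B}.} Write $\Lambda_s=\Lambda'+\Lambda''$, where $\Lambda'$ collects the terms of \eqref{Lam} with $|v-v_\omega|<m$. The term of $\Lambda'$ with index $\omega$ is supported in $R_\omega(m)$, and its integral in $x$ is at most $\ep r^3$. By \eqref{avg} and \eqref{un},
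\[
\|\Lambda'G_s\|^2\le N\ep\int\Lambda'G_s^2\le N\ep^2\theta\Big(\sum_\omega\int_{R_\omega(m)}G_s^2+\ell\Delta_s\Big).
\]

We claim that $\Lambda''\le N\ep/m$. Fix $(x,v)$ and consider the segment $(s+\tau,x-\tau v)$, $-r^3<\tau<0$. For each $\omega$ with $|v-v_\omega|\ge m$, let
\[
I_\omega=\{\tau\in\bR:|x-x_\omega-\tau(v-v_\omega)|<5mr^2\}.
\]
The time that the segment spends in the support of $\sfb_\omega$ is at most
\[
\frac{2r^3}{|v-v_\omega|}=\frac r{5m}|I_\omega| .
\]
The sets $I_\omega\cap(-r^3,0)$ are disjoint, because the sets $\Pi_\omega$ are. So at most two of the $I_\omega$ meet $(-r^3,0)$ without being contained in it. The total time spent in these supports is therefore at most $4r^3/m+r^4/(5m)$. Since $\sfb\le N\ep r^{-3}$, the claim follows.

Applying \eqref{dens} to $G_s(x+\tau v,v)$ and integrating in $\tau$, we get $\int\Lambda_sG_s^2\le N\ep\theta\Delta_s$. Hence $\|\Lambda''G_s\|^2\le N\ep^2\theta\Delta_s/m$. Since $\ell\le1/m$, we conclude that
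\[
\sum_s\|\Lambda_sG_s\|^2\le N\ep^3\big(\cC_n(m)+m^{-1}\cD_n\big).
\]
Now \eqref{B} follows from \eqref{V}, \eqref{dec}, and the inequality $2\int_0^\infty\|D_vS(\tau)\phi\|^2d\tau\le\|\phi\|^2$.

\textit{Step 4: proof of \eqref{C}.} For $t\in[2,3]$, let $K_t=(tD_x+D_v)^2\Gamma_t$ and
\[
\cT_t\phi(y,v)=\int K_t(\xi,\eta)\,\phi(y-r^3\xi,v-r\eta)\,d\xi d\eta .
\]
By scaling, $r^2D_v^2S(r^2t)\phi(x,v)=\cT_t\phi(x+r^2tv,v)$. Minkowski's inequality gives $\|\cT_t\phi\|\le N\|\phi\|$ and
\[
\|\cT_t(\Lambda_sG_s)-G_s\cT_t\Lambda_s\|^2\le Nr^2\|D_{x,v}G_s\|^2\le Nr^2\Delta_s .
\]
Together with \eqref{V} and \eqref{dec}, this shows that, for each $t\in[2,3]$,
\begin{equation}\label{main}
\begin{gathered}
r^2D_v^2u_{n+1}(s+r^2t,x,v)=(G_s\cT_t\Lambda_s+E_{s,t})(x+r^2tv,v),\\
\text{where}\quad\sum_s\|E_{s,t}\|^2\le N\ep^4\cD_n .
\end{gathered}
\end{equation}

If $|x-x_\omega|<r^2$ and $|v-v_\omega|<2m$, the segment of Step 3 stays in $\Pi_\omega$. Then only the term $\omega$ of \eqref{Lam} can be nonzero. Everywhere else we still have $\Lambda_s\le N\ep$, and $K_t$ has Gaussian decay. Therefore, for $|y|\le1$ and $|\nu|\le m$,
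\[
|\cT_t\Lambda_s(x_\omega+r^3y,v_\omega+\nu)-\ep H_{t,\nu}(y)|\le N\ep r,\qquad H_{t,\nu}=t^2\gamma_t''*h_\nu,
\]
where $\gamma_t=\int\Gamma_t(\cdot,v)\,dv$. The function $H_{t,\nu}$ is real analytic. It is not identically zero, as its Fourier transform shows. By compactness,
\[
4c_\mu:=\min_{2\le t\le3,\ |\nu|\le\mu}\int_{-1}^1H_{t,\nu}^2\,dy>0 .
\]
Thus $\int_{|y-x_\omega|<r^3}|\cT_t\Lambda_s(y,v)|^2dy\ge2c_\mu\ep^2r^3$ whenever $|v-v_\omega|<\mu$. Let
\[
\Sigma_\omega=\{(y,v):|y-x_\omega|<r^3,\ |v-v_\omega|<m\}.
\]
Bounding $G_s^2$ from below by \eqref{avg}, we obtain
\begin{equation}\label{low}
\sum_\omega\int_{\Sigma_\omega}|G_s\cT_t\Lambda_s|^2\ge2c_\mu\ep^2\theta\Big(\sum_\omega\int_{R_\omega(\mu)}G_s^2-N\ell\Delta_s\Big).
\end{equation}

At time $s+r^2t_j$, the set $\{(x,v):(x+r^2t_jv,v)\in\Sigma_\omega\}$, written in the coordinates of $\omega$, is the left-hand side of \eqref{cover}. It is therefore covered by the boxes $R_{\omega'}(1)$ of the children $\omega'$ of $\omega$ at that time. By \eqref{main} and \eqref{low},
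\begin{align*}
\cC_{n+1}(1)&\ge\frac1J\sum_{j,s}\Big(\frac12\sum_\omega\int_{\Sigma_\omega}|G_s\cT_{t_j}\Lambda_s|^2-\|E_{s,t_j}\|^2\Big)\\
&\ge c_\mu\ep^3\big(\cC_n(\mu)-N\ell\cD_n\big)-N\ep^4\cD_n .
\end{align*}
Since $c_\mu\le c_1$ and $\ell\le\ep$, this is \eqref{C}.
\end{proof}

\subsection{Proof of the theorem}
Write $\cC_n=\cC_n(1)$.

\textit{Step 1: choice of $m$ and $\ep$.} The function $u_0(t)$ is a Gaussian that does not depend on the parameters. By \eqref{cover}, $\cC_0$ is bounded below by a positive absolute constant. Hence $\cD_0\le N_1\cC_0$ with an absolute $N_1$. Choose
\[
m=\max(1,4N_0/c_1),\qquad M=\max(N_1,\,2+4N_0/c_m),\qquad \ep\le c_1/(2N_0M).
\]
We claim that for all $n$,
\begin{equation}\label{ind}
\cD_n\le M\cC_n,\qquad \cC_{n+1}\ge\tfrac12c_1\ep^3\cC_n .
\end{equation}
Suppose that the first inequality holds for some $n$. Then \eqref{C} with $\mu=1$ gives the second, and also $N_0\ep^4\cD_n\le\cC_{n+1}$. Next, \eqref{C} with $\mu=m$ gives $c_m\ep^3\cC_n(m)\le2\cC_{n+1}$. By \eqref{B},
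\[
\cD_{n+1}\le\Big(\frac{2N_0}{c_m}+\frac{2N_0M}{c_1m}+1\Big)\cC_{n+1}\le M\cC_{n+1}.
\]
This proves \eqref{ind}.

\textit{Step 2: the limit.} By Proposition \ref{step}, $\cD_{n+1}\le N\ep^3\cD_n\le\cD_n/4$ for small $\ep$. By \eqref{A}, the sequence $u_n$ converges to a function $u$ in $C([0,\infty);L_2)$, and
\begin{equation}\label{tail}
\int_0^\infty\|D_v(u-u_n)\|^2dt\le N\ep^2\cD_n\le N\ep^2M\cC_n .
\end{equation}
Since $a_n\to a$ boundedly, $u$ solves the Cauchy problem in the theorem.

\textit{Step 3: concentration.} Let $\mathcal E_n=\bigcup_{s\in T_n}(s+r^{2n},s+4r^{2n})$, so that $|\mathcal E_n|=3(12m\ep r)^n$. All boxes $R_\omega(1)$, of all generations, lie in one bounded set $\mathcal O\subset\bR^2$. By hypoellipticity, Lemma \ref{poinc}, and scaling, free solutions satisfy
\[
\rho^2\sup_{\sB_\rho(z)}|D_v^2U|^2\le N(|D_vU|^2)_{\sB_{4\rho}(z)} .
\]
For $s\in T_{n+1}$, cover $\{s\}\times\mathcal O$ by balls of radius $\rho=r^n/4$ centered at $\rho$-separated points of this set. Each ball meets $\{t=s\}$ in a set of area $4\rho^4$, and the quadrupled balls have bounded overlap. Summing over the balls and over $s$, we get
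\[
\cC_n\le N\int_{\mathcal E_n\times\mathcal O'}|D_vu_n|^2dz,
\]
where $\mathcal O'$ is bounded and independent of $n$. We now fix $\ep$ so small that, by \eqref{tail}, the same inequality holds for $u$.

Suppose that $D_vu\in L_p((1,4)\times\mathcal O')$. Then \eqref{ind} and H\"older's inequality give
\[
(\tfrac12c_1\ep^3)^n\,\cC_0\le\cC_n\le N'(12m\ep r)^{n(1-2/p)},
\]
with $N'$ independent of $n$. This is impossible if $r$ is chosen so small that $(12m\ep r)^{1-2/p}<c_1\ep^3/2$. Hence $D_vu\notin L_{p,\mathrm{loc}}$.

Finally, $u$ is locally bounded by Lemma \ref{basic} $(iii)$. On a bounded interval $I$, the Gagliardo--Nirenberg inequality gives
\[
\int_I|D_vu|^pdv\le N(p,I)\Big(\sup_I|u|^{p/2}\int_I|D_v^2u|^{p/2}dv+\sup_I|u|^p\Big).
\]
Integrating in $(t,x)$, we see that $D_v^2u\notin L_{p/2,\mathrm{loc}}$. \qed

\section{Proof of Corollary \ref{cor}}\label{s5}

If $p=2$, then $(a)$ is Lemma \ref{basic} $(i)$. A matrix that depends on one coordinate is a model matrix, so in that case $(a)$ follows from Theorem \ref{t1}.

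Conversely, let $p\ne2$. After relabeling, it suffices to consider the pairs $(t,y)$ and $(x_i,y)$ with $y\in\{x_1,v_1\}$, and the pair $(v_1,v_2)$. Let $\mathcal F$ be the family of matrices that satisfy \eqref{ell} and depend only on the given pair. Except in the last case, we keep only the matrices $\diag(a^{11},1,\dots,1)$. Suppose that the estimate in $(a)$ holds on $\mathcal F$. We derive a contradiction for small $\delta$.

By density, the estimate extends to $u\in\bS_p$. The family $\mathcal F$ is convex and contains $I$. For $a=I$, the equation is solvable for every $\lambda>0$ by Theorem \ref{t1} and scaling. The method of continuity then gives solvability in $\bS_p$ for all $a\in\mathcal F$. Since $\mathcal F$ is invariant under $a\mapsto a^*$, duality gives the estimate with $p'$ in place of $p$. We may therefore assume that $p>2$.

We next observe that, for $a\in\mathcal F$,
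\begin{equation}\label{imp}
u\in\bS_2\ \text{ and }\ \cP_au+\lambda u\in L_p\quad\Longrightarrow\quad D_vu\in L_p .
\end{equation}
Indeed, the difference between $u$ and the $\bS_p$ solution solves the homogeneous equation, and its $L_2(\sB_\rho)$ norm grows at most polynomially in $\rho$. Iterating \eqref{cacc} shows that it vanishes.

\textit{The pair $(t,x_1)$.} Take $u$ and $u_0$ from Section \ref{s4}. Let $\chi$ be smooth, with $\chi=0$ for $t<1$ and $\chi=1$ for $t>2$. Since $u=u_0$ for $t\le2$, the function
\[
\chi(t)e^{-\lambda t}u(t,x_1,v_1)\prod_{j\ge2}u_0(t,x_j,v_j)
\]
contradicts \eqref{imp}.

\textit{The pair $(t,v_1)$.} By \cite[Theorem 2.2 and Corollary 2.3]{DL}, there are a measurable $\alpha(t,v_1)$, bounded between positive constants, functions $\phi_k\in C_0^\infty(\bR^2)$, and compactly supported $f_k$ such that
\[
\partial_t\phi_k-D_{v_1}(\alpha D_{v_1}\phi_k)=D_{v_1}f_k ,
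\]
where $\phi_k$ and $f_k$ are bounded in $L_p$ and $\|D_{v_1}\phi_k\|_{L_p}\to\infty$. Multiplying $\phi_k$ by a fixed cutoff function of $(x,v')$ contradicts the estimate.

\textit{The pairs $(x_i,y)$.} The estimate is invariant under left translations. Let $\alpha(t,y)$ be given, and translate the coefficient $\alpha(x_i/k,y)$ by $(0,0,-ke_i)$. If $y=v_i$, first shift $y$ by $k$. We obtain the estimate for $\alpha(t+x_i/k,y)$, which converges to $\alpha(t,y)$ locally in measure as $k\to\infty$. For a fixed $u\in C_0^\infty$, the estimate passes to the limit. This reduces the problem to the two previous cases.

\textit{The pair $(v_1,v_2)$.} We use Meyers' example \cite{M}. In polar coordinates $(\rho,\vartheta)$ on the $(v_1,v_2)$-plane, let $a$ have the eigenvalue $\mu^2$ in the angular direction and $1$ in all other directions, where $\mu=1-2/p$. Then $h=\rho^\mu\cos\vartheta$ solves $\dv(aD_vh)=0$, and $D_vh\notin L_{p,\mathrm{loc}}$. Multiply $h$ by a cutoff function of $(v_1,v_2)$ equal to $1$ near $0$, and by a cutoff function of the other variables. The product contradicts \eqref{imp}. \qed

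\appendix
\section{}

For a smooth approximate identity $\eta_k$, the mollification
\begin{equation}\label{moll}
u\mapsto\int\eta_k(\zeta)\,u(\zeta\circ z)\,d\zeta
\end{equation}
commutes with $Y$ and $D_v$. Combined with cutoff functions, it shows that $C_0^\infty$ is dense in $\bS_p(\bR^{1+2d})$. If $u,D_vu,F,G$ are square integrable on a time strip and $Yu=\dv F+G$, then $u$ is continuous in $t$ with values in $L_2$ and satisfies the energy identity
\[
\frac d{dt}\int u^2\,dxdv=2\int(Gu-F\cdot D_vu)\,dxdv;
\]
see \cite{AIN} and \cite[Section 5]{DY2}.

\begin{lemma}\label{basic}
Let $a$ satisfy \eqref{ell}, and let $b=\bar b=0$ and $c=0$.

$(i)$ The assertions of Theorem \ref{t1} $(i)$ and $(ii)$ hold for $X=L_2$, and in $(i)$ for all $\lambda>0$. The constants depend only on $d$, $\delta$, and, in $(ii)$, on $T-S$.

$(ii)$ If $\lambda\ge0$, $0<s<1$, and $u$ is a weak solution of $\cP_au+\lambda u=0$ in $\sB_\rho$, then
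\begin{equation}\label{cacc}
\||D_vu|+\lambda^{1/2}|u|\|_{L_2(\sB_{s\rho})}\le N(d,\delta,s)\,\rho^{-1}\|u\|_{L_2(\sB_\rho)} .
\end{equation}

$(iii)$ There is $\nu_0=\nu_0(d,\delta)>0$ such that weak solutions of $\cP_ah=0$ in $\sB_1$ satisfy $\|h\|_{C^{\nu_0}(\sB_s)}\le N(d,\delta,s)\|h\|_{L_2(\sB_1)}$ for $s<1$.
\end{lemma}

\begin{proof}
Assertion $(i)$ is the $L_2$ theorem of \cite{DY2}, combined with scaling. Assertion $(ii)$ follows by testing with $u\zeta^2$, where $\zeta$ is a cutoff function with $|Y\zeta|+|D_v\zeta|^2\le N\rho^{-2}$. Assertion $(iii)$ is the kinetic De Giorgi--Nash--Moser theorem \cite{GIMV}. For nonsymmetric $a$, see \cite[Theorems 1.2 and 1.4]{GN}.
\end{proof}

The next inequality, and the idea of its proof, are from \cite{AAMN}.

\begin{lemma}\label{poinc}
Let $Q=\{|t|,|x|,|v|<1\}$, so that $\sB_1\subset Q\subset\sB_2$. If $a$ satisfies \eqref{ell} and $h$ is a weak solution of $\cP_ah=0$ in $Q$, then
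\[
\|h-(h)_Q\|_{L_2(Q)}\le N(d,\delta)\|D_vh\|_{L_2(Q)}.
\]
\end{lemma}

\begin{proof}
Let $\bar h(t,x)$ be the average of $h$ in $v$. Then $\|h-\bar h\|_{L_2}\le N\|D_vh\|_{L_2}$ and $Y\bar h=\dv(aD_vh)-Y(h-\bar h)$. Integrate this identity in $v$ against $\phi(v)$ and against $v_i\phi(v)$, where $\phi\ge0$ is a radial test function. We obtain $\|D_{t,x}\bar h\|_{H^{-1}}\le N\|D_vh\|_{L_2}$. It remains to use Ne\v cas' inequality $\|\bar h-(h)_Q\|_{L_2}\le N\|D_{t,x}\bar h\|_{H^{-1}}$.
\end{proof}

\begin{lemma}\label{real}
Let $0<\theta\le1$, $1<p<\theta q$, and $A\ge1$. Let $[w]_{A_p}\le A$, and suppose that $w(E)\le A(|E|/|\sB|)^\theta w(\sB)$ for all balls $\sB$ and all $E\subset\sB$. There are $\ep,N>0$, depending only on $d,p,q,\theta,A$, with the following property. Let $F,f\ge0$ be integrable on a ball $2\sB^0$. Suppose that on each ball $\sB$ with $4\sB\subset2\sB^0$ one has $F\le G_{\sB}+H_{\sB}$, where $G_{\sB},H_{\sB}\ge0$ and
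\begin{equation}\label{split}
(G_{\sB})_{\sB}\le\ep(F)_{4\sB}+A(f)_{4\sB},\qquad (H_{\sB}^q)_{\sB}^{1/q}\le A(F+f)_{4\sB}.
\end{equation}
Then
\[
\int_{\sB^0}F^pw\le Nw(\sB^0)(F)^p_{2\sB^0}+N\int_{2\sB^0}f^pw .
\]
\end{lemma}

\begin{proof}
We may take $\sB^0=\sB_1$ and extend $F$ and $f$ by zero. Let $M$ be the centered maximal operator, and let $n=4d+2$, $\kappa>6^n$, and $\ep=\kappa^{-q}$. Fix $1\le r_1<r_2\le2$, and put $\rho_0=(r_2-r_1)/24$ and $\tau_0=\|F\|_{L_1}/|\sB_{\rho_0}|$. For $\tau>\tau_0$, let
\[
E=\sB_{r_1}\cap\{MF>\kappa\tau,\ Mf\le\ep\tau\}.
\]
For each $z\in E$ there is a largest $\rho$ with $(F)_{\sB_\rho(z)}=\tau$, and $\rho<\rho_0$. By Vitali's lemma, we can select from these balls disjoint ones $\sB^i$ such that the $5\sB^i$ cover $E$. Then
\[
24\sB^i\subset\sB_{r_2},\quad (F)_{24\sB^i}\le\tau,\quad (f)_{24\sB^i}\le\ep\tau,\quad MF\ge2^{-n}\tau\ \text{ on }\sB^i .
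\]
If a ball is centered in $5\sB^i$ and is at least as large as $\sB^i$, then the average of $F$ over it is at most $6^n\tau$. Hence $M(F1_{6\sB^i})>\kappa\tau$ on $E\cap5\sB^i$. By \eqref{split} for $6\sB^i$ and the weak type bounds for $M$,
\[
|E\cap5\sB^i|\le N(\ep/\kappa+\kappa^{-q})|\sB^i|\le N\kappa^{-q}|\sB^i| .
\]
Since $w$ is doubling, it follows that $w(E)\le N\kappa^{-\theta q}w(\sB_{r_2}\cap\{MF\ge2^{-n}\tau\})$. Let $I(r)=\int_{\sB_r}\min(MF,k)^pw$, which is finite. Integrating against $\tau^{p-1}d\tau$ over $(0,k/\kappa)$, we find that
\[
I(r_1)\le N\kappa^{p-\theta q}I(r_2)+\kappa^p\tau_0^p\,w(\sB_2)+(\kappa/\ep)^p\int(Mf)^pw .
\]
Fix $\kappa$ so that $N\kappa^{p-\theta q}\le1/2$. The iteration lemma \cite[Lemma 6.1]{G} then removes the first term. Finally, use the boundedness of $M$ on $L_p(w)$ and let $k\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, \emph{Variational methods for the kinetic Fokker-Planck equation}, arXiv:1902.04037.
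\bibitem{AIN} P. Auscher, C. Imbert, L. Niebel, \emph{Weak solutions to Kolmogorov-Fokker-Planck equations: regularity, existence and uniqueness}, arXiv:2403.17464.
\bibitem{AM} P. Auscher, J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I}, Adv. Math. 212 (2007).
\bibitem{BB} S. Biagi, M. Bramanti, \emph{Global Sobolev theory for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and VMO in space}, arXiv:2405.09358.
\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CP} L. Caffarelli, I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998).
\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, C. P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.
\bibitem{D} H. Dong, \emph{Solvability of parabolic equations in divergence form with partially BMO coefficients}, J. Funct. Anal. 258 (2010).
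\bibitem{DK1} H. Dong, D. Kim, \emph{Elliptic equations in divergence form with partially BMO coefficients}, Arch. Ration. Mech. Anal. 196 (2010).
\bibitem{DK2} H. Dong, D. Kim, \emph{Parabolic and elliptic systems in divergence form with variably partially BMO coefficients}, arXiv:0902.0390.
\bibitem{DL} H. Dong, Z. Li, \emph{On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle}, arXiv:2609.25568.
\bibitem{DW} H. Dong, W. Wang, \emph{Several counterexamples to kinetic Schauder estimates}, arXiv:2607.20682.
\bibitem{DY1} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in nondivergence form}, arXiv:2107.08568.
\bibitem{DY2} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in divergence form}, arXiv:2206.03370.
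\bibitem{GN} P. Garain, K. Nystr\"om, \emph{On regularity and existence of weak solutions to nonlinear Kolmogorov-Fokker-Planck type equations with rough coefficients}, arXiv:2204.12277.
\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, arXiv:1607.08068.
\bibitem{KK} D. Kim, N. V. Krylov, \emph{Parabolic equations with measurable coefficients}, Potential Anal. 26 (2007).
\bibitem{KLN} K. Kim, H.-S. Lee, S. Nowak, \emph{Gradient estimates for nonlinear kinetic Fokker-Planck equations}, arXiv:2502.09366.
\bibitem{K} N. V. Krylov, \emph{On parabolic equations in one space dimension}, arXiv:1505.02330.
\bibitem{MP} M. Manfredini, S. Polidoro, \emph{Interior regularity for weak solutions of ultraparabolic equations in divergence form with discontinuous coefficients}, Boll. Unione Mat. Ital. B (8) 1 (1998).
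\bibitem{M} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).
\bibitem{S} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005).
\bibitem{ST} J.-O. Str\"omberg, A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.
\end{thebibliography}

\end{document}
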